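\documentclass[oneside,reqno]{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\bA}{\mathbf A}
\newcommand{\tA}{\tilde{\mathbf A}}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bX}{\mathbf X}
\newcommand{\bM}{\mathbf M}
\newcommand{\bB}{\mathbf B}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Universality via a weighted norm]{Diffusions with random linear interactions:\\ a short proof of universality via a weighted norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ diffusions interact linearly through a random matrix $\bJ$ with independent entries, possibly up to symmetry. Dembo and Gheissari proved that, up to an error $O(N^{-1/2})$, the means of polynomial observables depend on the law of $\bJ$ only through its first two moments. They expand the semigroup in powers of the generator and enumerate the resulting monomials. We keep the expansion and replace the enumeration by a bound on a single application of the generator, in an $\ell^1$ norm weighted by the moments of Gamma variables. This one bound handles multiple times, local fields and martingale terms together. It also covers diluted couplings.
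\end{abstract}
\maketitle

\section{Introduction}

Large systems of diffusions with random couplings model the relaxation of spin glasses and the activity of neural networks. Their high-dimensional limits are most easily computed when the couplings are Gaussian, as in \cite{BG,BDG}. One expects these limits to be \emph{universal}, that is, unchanged when the couplings are replaced by others with the same means and variances.

For dynamics with a non-linear drift, universality was proved by Dembo, Lubetzky and Zeitouni \cite{DLZ}. Arnese and Hu \cite{AH} obtained rates, and Touboul \cite{Tou} treated non-linear interactions. These results concern non-symmetric couplings and non-degenerate additive noise. In discrete time, universality of message passing and other first order algorithms has been proved by the moment method \cite{BLM}, by interpolation \cite{CL}, and by Lindeberg's method \cite{Han}.

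When the drift is linear, Dembo and Gheissari \cite[Theorem 1]{DG} proved a universality theorem that allows symmetric couplings, an arbitrary bounded variance profile, and noise that may be multiplicative or absent. Theirs is the only proof we know in this generality. It writes each power of the generator as a sum of words and counts the resulting monomials according to the multiplicities of the couplings. Three further reductions then deal with multiple times, martingale terms and local fields \cite[Sections 2--3]{DG}.

Here we prove that theorem with no counting and none of these reductions. We take from \cite{DG} the Taylor expansion of the semigroup, and the observation that a monomial distinguishes two ensembles only if it contains no coupling exactly once and some coupling at least three times. What we add is a norm on polynomials in which this observation and the growth of the Taylor coefficients each become a short inequality. The whole proof is in Section~\ref{sec:proof}, and it uses no result of \cite{DG}.

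The general ideas around this norm are classical. The action of the semigroup on polynomials is the moment formula for polynomial diffusions \cite{CKT,FL}. Summing an exponential series whose $k$-th step costs a factor of order $k$ is the mechanism of Cauchy's majorants and of Ovsyannikov's method (see \cite{Fin}). Termwise comparison with the moments of an auxiliary random matrix is used, for a different purpose, in \cite{BvH}.

\subsection{Setup: linearly coupled diffusions}
Let $\bA=(A_{ij})_{i,j\le N}$ be a real random matrix with centered entries. Either all entries are independent, or $\bA$ is symmetric and those with $i\le j$ are independent. Put $\bJ=N^{-1/2}\bA$. Given deterministic coefficients $h_j,\Lambda_{ij},\sigma_{ij}$, define
\[
G_j(x)=\sum_{i=1}^N J_{ij}x_i\,,\qquad
b_j(x)=h_j+\sum_{i=1}^N\Lambda_{ij}x_i\,,\qquad
\Sigma_j(x)=\sigma_{0j}+\sum_{i=1}^N\sigma_{ij}x_i\,.
\]
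We assume that for some constant $C_0$ and all $j$,
\begin{equation}\label{eq:coef}
|h_j|+\sum_{i=1}^N|\Lambda_{ij}|\le C_0\,,\qquad
\Big(\sum_{i=0}^N|\sigma_{ij}|\Big)^2\le C_0\,.
\end{equation}
The process $\bX_t=(X_j(t))_{j\le N}$ and its martingale part $\bM_t=(M_j(t))_{j\le N}$ solve
\begin{equation}\label{eq:sde}
dX_j(t)=\big(G_j(\bX_t)+b_j(\bX_t)\big)\,dt+dM_j(t)\,,\qquad
dM_j(t)=\sqrt2\,\Sigma_j(\bX_t)\,dB_j(t)\,,
\end{equation}
with $\bX_0\sim\mu$ and $\bM_0=0$. Here $\bB$ is a standard Brownian motion in $\mathbb R^N$, and $\bA$, $\bX_0$, $\bB$ are independent.

\medskip\noindent\textbf{Notational comment.}
We compare $\bA$ with a second matrix $\tA$ of the same symmetry type, keeping all other data fixed. Expectations in the two models are written $\E$ and $\tE$. The average over $\bB$ alone is written $\E_\bB$.

\subsection{Main result}
The observables are built from the family of vector-valued processes
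\[
\mathfrak F=\big\{(1,\dots,1),\ \bX_t,\ (G_j(\bX_t))_{j\le N},\ \bM_t\big\}\,.
\]
Fix $m,p\ge1$, elements $\mathcal Y^{(\ell,k)}\in\mathfrak F$ for $\ell\le m$ and $k\le p$, and deterministic coefficients with $|a_{i_1,\dots,i_m}|\le C_{\mathbf a}$. For $\bt=(t_1,\dots,t_p)$, set
\begin{equation}\label{eq:F}
F(\bt)=\frac1{N^m}\sum_{i_1,\dots,i_m\le N}a_{i_1,\dots,i_m}
\prod_{\ell=1}^m\prod_{k=1}^p\mathcal Y^{(\ell,k)}_{i_\ell}(t_k)\,.
\end{equation}

\begin{hypothesis}\label{hyp}
There are finite constants $C_\mu(k)\ge1$ with $\max_i\E|X_i(0)|^k\le C_\mu(k)$ for all $k\ge1$. There are $v,K>0$ such that the entries of both $\bA$ and $\tA$ satisfy the Bernstein condition
\begin{equation}\label{eq:bern}
\E|A_{ij}|^k\le v\,(k-1)!\,K^{k-2}\qquad\text{for all }k\ge2\,.
\end{equation}
\end{hypothesis}

\begin{maintheorem}\label{thm:main}
Assume \eqref{eq:coef} and Hypothesis~\ref{hyp}, and let $\bA,\tA$ be centered with $\E A_{ij}^2=\E\tilde A_{ij}^2$ for all $i,j$. For every $T>0$ there is a finite $C=C(T,m,p,C_{\mathbf a},C_0,v,C_\mu)$ such that, whenever $N\ge(4mpTK)^2$, every $F$ as in \eqref{eq:F} is integrable in both models and
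\[
\sup_{\bt\in[0,T]^p}\big|\E[F(\bt)]-\tE[F(\bt)]\big|\le C\,K\,N^{-1/2}\,.
\]
\end{maintheorem}

In terms of the constant $\mathbf C_\star$ of \cite{DG}, the assumptions made there imply ours with $C_0=4\mathbf C_\star$, $K=\mathbf C_\star$ and $v=\mathbf C_\star^2$. We thus recover \cite[Theorem 1]{DG}, with the same rate and the same dependence of the constant. We do not need $\mu$ to be a product measure. The one difference in the conclusion, the lower bound on $N$, is a necessary correction.

\begin{rem}[The range of $N$]\label{rem:N}
The statement in \cite{DG} reads ``for every $N$'', but the proof takes $N$ large (see Proposition 2.3 there), and for small $N$ the statement is false. To see this, let $b_j=\Sigma_j=0$ and $\bX_0=(1,\dots,1)$. Take $\bA$ and $\tA$ diagonal, where $A_{ii}$ has density $K^{-1}e^{-2|x|/K}$ and $\tilde A_{ii}=\pm K/\sqrt2$ with equal probabilities. The variances match, and both laws have $k$-th absolute moment at most $(k-1)!\,K^k$ for all $k\ge1$. For $F=N^{-1}\sum_iX_i(t)^p$, the mean $\tE[F]$ is bounded on $[0,T]$, whereas
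\[
\E[F]=\Big(1-\frac{(ptK)^2}{4N}\Big)^{-1}\quad\text{if }\ ptK<2\sqrt N\,,\qquad
\E[F]=\infty\quad\text{otherwise.}
\]
So no bound holds when $N\le(pTK/2)^2$, and our threshold is optimal up to a factor $64$.

For lighter tails, such as sub-Gaussian ones, Theorem~\ref{thm:main} does cover every $N\ge1$. Indeed, suppose that the entries of both matrices satisfy $\E e^{\lambda|A_{ij}|}\le R(\lambda)<\infty$ for all $\lambda>0$. Then $\E|A_{ij}|^k\le R(2/K)\,k!\,(K/2)^k$ for any $K>0$. Hence \eqref{eq:bern} holds with $v=K^2R(2/K)$, and we may choose $K=1/(4mpT)$.
\end{rem}

\subsection{Proof strategy}
The average over $\bB$ of a product of coordinates is a series of polynomials in $\bJ$ and $\bX_0$. Each application of the generator turns a monomial into order $N$ monomials containing one more coupling. We offset this growth by weighting the monomials. The first use of a coupling costs a factor of order $1/N$, and a coupling already used $k$ times costs a factor of about $\eps k$ to use again. For a monomial of degree $d$ in $\bJ$, the costs over a column of $\bJ$ then add up to $O(1)+\eps d$, whatever the value of $N$. For small $\eps$, the factorials in the Taylor series absorb these costs.

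These weights underestimate a coupling that is used once, but such a monomial has mean zero. They give the correct order $1/N$ to a coupling used twice. They overestimate a coupling used three or more times by a factor of order at least $\sqrt N$, and this is the source of the rate $N^{-1/2}$.

\subsection{Applications}
The paper \cite{DG} also contains a concentration estimate for quadratic observables of a single ensemble (Theorem 2 there). Its proof is separate from the expansion, and we do not revisit it. Combined with universality of the means for large $N$, it gives the almost sure results of \cite{DG} on the spherical Sherrington--Kirkpatrick and Hopfield dynamics. Theorem~\ref{thm:main} can be substituted in that deduction.

Since our constant $C$ does not depend on $K$, the theorem also applies to diluted couplings. Let $1\le\Delta\le N$, and let $J_{ij}$ equal $\pm\Delta^{-1/2}$ with probability $\Delta/(2N)$ each, and $0$ otherwise. This matrix and the standard Gaussian one both satisfy \eqref{eq:bern} with $v=1$ and $K=\sqrt{N/\Delta}$. Once $\Delta\ge(4mpT)^2$, the means of $F$ in the two models therefore differ by at most $C\Delta^{-1/2}$, uniformly in $N$.

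\section{Universality for products of coordinates}\label{sec:proof}

\subsection{The main estimate}
We work with the joint process $\bZ_t=(\bX_t,\bM_t)$ and write $z=(x,y)\in\mathbb R^{2N}$ for its state. Every coordinate of an element of $\mathfrak F$ then has the form $\phi(\bZ_t)$, with $\phi$ in
\[
\Phi=\{1\}\cup\{x_j,\ y_j,\ G_j(x):j\le N\}\,.
\]

\begin{prop}\label{prop:main}
Let $\mu,\bA,\tA$ and the coefficients be as in Theorem~\ref{thm:main}. Let $r\ge1$ and $N\ge(4rTK)^2$. For any $\phi_1,\dots,\phi_r\in\Phi$ and $t_1,\dots,t_r\in[0,T]$, the product $Y=\prod_{\ell\le r}\phi_\ell(\bZ_{t_\ell})$ is square integrable in both models, and
\[
\big|\E[Y]-\tE[Y]\big|\le C(r,T,C_0,v,C_\mu)\,K\,N^{-1/2}\,.
\]
\end{prop}

Throughout the proof we set
\[
q=2r\,,\qquad \eps=\frac1{2qT}\,,\qquad \theta=\frac v{\eps^2}\,,\qquad
\delta=\frac K{\eps\sqrt N}\le1\,.
\]
We allow $q=2r$ factors so that the same estimates apply to $Y$ and to $Y^2$.

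\subsection{Expanding in powers of the generator}
For fixed $\bJ$, the generator of $\bZ_t$ is
\begin{equation}\label{eq:L}
L=\sum_{j=1}^N(G_j+b_j)\,\partial_{x_j}+\sum_{j=1}^N\Sigma_j^2\,D_j^2\,,
\qquad D_j=\partial_{x_j}+\partial_{y_j}\,.
\end{equation}
Acting on polynomials in $(\bJ,z)$, it does not raise the degree in $z$, and it raises the degree in $\bJ$ by at most one. Multiplication by $\phi\in\Phi$ raises each of the two degrees by at most one.

Fix $\phi_1,\dots,\phi_q\in\Phi$ and $0=t_0\le t_1\le\dots\le t_q\le T$. For $\bk\in\mathbb Z_{\ge0}^q$, define
\[
f_\bk=L^{k_1}\phi_1\,L^{k_2}\phi_2\cdots L^{k_q}\phi_q\,1\,,\qquad
\tau_\bk=\prod_{\ell=1}^q\frac{(t_\ell-t_{\ell-1})^{k_\ell}}{k_\ell!}\,,
\]
where each operator acts on everything to its right. Thus $f_\bk$ is a polynomial in $(\bJ,z)$ with deterministic coefficients, of degree at most $q$ in $z$. The next lemma is the standard moment formula (cf.\ \cite[Section 3]{FL}).

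\begin{lem}\label{lem:exp}
For every fixed $\bJ$ and $\bZ_0$,
\begin{equation}\label{eq:exp}
\E_\bB\Big[\prod_{\ell=1}^q\phi_\ell(\bZ_{t_\ell})\Big]=\sum_\bk\tau_\bk\,f_\bk(\bJ,\bZ_0)\,.
\end{equation}
\end{lem}

\begin{proof}
The coefficients of \eqref{eq:sde} are affine. So it has a unique strong solution, which is Markov, and $\sup_{t\le T}|\bZ_t|$ has finite moments of all orders under $\E_\bB$ \cite[Chapter 5]{KS}. Let $V$ be the finite-dimensional space of polynomials in $z$ of degree at most $q$. It\^o's formula gives $\frac d{dt}\E_\bB[f(\bZ_t)]=\E_\bB[(Lf)(\bZ_t)]$ for $f\in V$. Since $LV\subset V$, this is a finite linear system of differential equations, whose solution is $\E_\bB[f(\bZ_t)]=(e^{tL}f)(\bZ_0)$. By the Markov property at times $t_{q-1},\dots,t_1$, the left side of \eqref{eq:exp} equals
\[
\big(e^{t_1L}\phi_1\,e^{(t_2-t_1)L}\phi_2\cdots e^{(t_q-t_{q-1})L}\phi_q\,1\big)(\bZ_0)\,.
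\]
Each exponential acts on $V$, so it can be replaced by its absolutely convergent power series.
\end{proof}

\subsection{A norm that controls differences of expectations}
Index the independent entries of $\bJ$ as $(J_e)_e$. In the symmetric case, $J_{ij}$ and $J_{ji}$ are the same variable. For multi-indices $n$ and $\gamma$, write $J^n=\prod_eJ_e^{n_e}$ and $z^\gamma=\prod_iz_i^{\gamma_i}$. Define weights by
\begin{equation}\label{eq:w}
w_0=1\,,\qquad w_{k+1}=\eps\Big(k+\frac\theta N\Big)w_k\,,\qquad w(n)=\prod_ew_{n_e}\,.
\end{equation}
(So $w_k$ is the $k$-th moment of a Gamma variable of shape $\theta/N$ and scale $\eps$.) Our norm is
\[
\Big\|\sum_{n,\gamma}c_{n,\gamma}\,J^nz^\gamma\Big\|=\sum_{n,\gamma}|c_{n,\gamma}|\,w(n)\,.
\]

\begin{lem}\label{lem:diff}
If the polynomial $f$ has degree at most $q$ in $z$, then
\begin{equation}\label{eq:diff}
\big|\E[f(\bJ,\bZ_0)]-\tE[f(\bJ,\bZ_0)]\big|\le2C_\mu(q)\,\delta\,\|f\|\,.
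\end{equation}
Moreover, in both models the mean of $|f(\bJ,\bZ_0)|$ is at most $R_N\|f\|$, with $R_N<\infty$ independent of $f$.
\end{lem}

\begin{proof}
It suffices to treat $f=J^nz^\gamma$. The factor $\bZ_0^\gamma$ is independent of $\bJ$ and has the same law in both models. By H\"older's inequality, $\E|\bZ_0^\gamma|\le C_\mu(q)$. For $k\ge2$, \eqref{eq:w} gives $w_k\ge(k-1)!\,\eps^k\theta/N$. Hence by \eqref{eq:bern}, in both models,
\begin{equation}\label{eq:mom}
\E|J_e|^k\le(k-1)!\,\frac vN\,(\eps\delta)^{k-2}\le\delta^{k-2}\,w_k\,.
\end{equation}
If some $n_e=1$, or if all $n_e\le2$, then $\E[J^n]=\tE[J^n]$. In the remaining case, $u(n):=\sum_e(n_e-2)_+$ is at least one, and \eqref{eq:mom} applies to every coupling present in $J^n$. By independence,
\begin{equation}\label{eq:u}
\big|\E[J^n]-\tE[J^n]\big|\le2\,\delta^{u(n)}\,w(n)\le2\,\delta\,w(n)\,,
\end{equation}
which proves \eqref{eq:diff}. Finally, \eqref{eq:mom} and $\E|J_e|\le\sqrt{v/N}=\sqrt{N/\theta}\;w_1$ give the last claim, with $R_N=C_\mu(q)(1+\sqrt{N/\theta})^{N^2}$.
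\end{proof}

\subsection{Bounding one application of the generator}
Set $c=1+q\eps\theta+(q+q^2)C_0$, which depends on neither $N$ nor $K$.

\begin{lem}\label{lem:step}
If $f$ has degree at most $d$ in $\bJ$ and at most $q$ in $z$, then for every $\phi\in\Phi$,
\[
\max\big\{\|Lf\|,\|\phi f\|\big\}\le(c+q\eps d)\,\|f\|\,.
\]
\end{lem}

\begin{proof}
Multiplying by a coordinate of $z$ preserves the norm. By \eqref{eq:coef}, multiplying by $b_j$ or by $\Sigma_j^2$ therefore increases it by a factor of at most $C_0$.

Next let $g=J^nz^\gamma$ with $|n|\le d$ and $|\gamma|\le q$. For fixed $j$, the variables $J_{1j},\dots,J_{Nj}$ are distinct, also in the symmetric case. So \eqref{eq:w} yields
\begin{equation}\label{eq:G}
\|G_jg\|=\sum_{i=1}^N\eps\Big(n_{ij}+\frac\theta N\Big)\|g\|\le\eps(d+\theta)\,\|g\|\,.
\end{equation}
We also have
\begin{equation}\label{eq:D}
\sum_{j=1}^N\big(\|\partial_{x_j}g\|+\|\partial_{y_j}g\|\big)=|\gamma|\,\|g\|\le q\,\|g\|\,.
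\end{equation}
By the triangle inequality, the upper bounds in \eqref{eq:G} and \eqref{eq:D} extend to all polynomials with the same degree bounds, in particular to $f$ and its derivatives. The claim for $\phi f$ follows. Two applications of \eqref{eq:D} give $\sum_j\|D_j^2f\|\le q\sum_j\|D_jf\|\le q^2\|f\|$. Thus, by \eqref{eq:L},
\begin{align*}
\|Lf\|&\le\big(\eps(d+\theta)+C_0\big)\sum_j\|\partial_{x_j}f\|+C_0\sum_j\|D_j^2f\|\\
&\le\big(q\eps(d+\theta)+qC_0+q^2C_0\big)\,\|f\|\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:main}}]
The polynomial $f_\bk$ is obtained from $1$ by $|\bk|+q$ of the operations in Lemma~\ref{lem:step}. After $d$ of them, the degree in $\bJ$ is at most $d$. The multinomial theorem gives $\sum_{|\bk|=k}\tau_\bk=t_q^k/k!$, and so
\begin{equation}\label{eq:S}
\sum_\bk\tau_\bk\,\|f_\bk\|\le S:=\sum_{k\ge0}\frac{T^k}{k!}\prod_{d=0}^{k+q-1}(c+q\eps d)\,.
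\end{equation}
The ratio of consecutive terms of $S$ tends to $q\eps T=1/2$. Hence $S$ is finite, and it depends only on $r,T,C_0,v$.

After sorting the factors by time, both $Y^2$ and $Y$ (padded with $r$ factors equal to $1$) have the form treated in Lemma~\ref{lem:exp}. Applied to $Y^2$, that lemma, Tonelli's theorem and the last claim of Lemma~\ref{lem:diff} give $\E[Y^2]\le R_NS<\infty$, and likewise for $\tE$. Applied to $Y$, the same bound lets us take expectations in \eqref{eq:exp} term by term. The polynomials $f_\bk$ are the same in both models, so \eqref{eq:diff} and \eqref{eq:S} give
\[
\big|\E[Y]-\tE[Y]\big|\le2C_\mu(q)\,\delta\sum_\bk\tau_\bk\,\|f_\bk\|
\le8rT\,C_\mu(2r)\,S\,K\,N^{-1/2}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The observable $F(\bt)$ is an average of $N^m$ products as in Proposition~\ref{prop:main}, with $r=mp$ and with coefficients bounded by $C_{\mathbf a}$. The bound in that proposition is uniform over the indices and the times, so the theorem follows. \qed

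\section{The extension to observables containing individual couplings}

On the way to their theorem, Dembo and Gheissari obtain finer rates for products that contain prescribed entries of $\bJ$ \cite[Propositions 2.1 and 3.1]{DG}. We did not need these rates, but they follow from the same norm.

\begin{prop}\label{prop:fine}
Let $Y$ and $N$ be as in Proposition~\ref{prop:main}. Let $J^\alpha$ be a monomial of degree $s$ in $I$ distinct couplings, and put $u(\alpha)=\sum_e(\alpha_e-2)_+$. Then
\[
\big|\E[J^\alpha Y]-\tE[J^\alpha Y]\big|\le C(r,s,T,C_0,v,C_\mu)\,N^{-I}\,\big(KN^{-1/2}\big)^{\max\{u(\alpha),1\}}\,.
\]
\end{prop}

\begin{proof}
The variable $J^\alpha Y$ is integrable by Cauchy--Schwarz. Multiply \eqref{eq:exp} by $J^\alpha$. Since this multiplication commutes with $L$, the polynomial $J^\alpha f_\bk$ is built by the same operations as $f_\bk$, starting from $J^\alpha$ in place of $1$. Lemma~\ref{lem:step} then bounds $\sum_\bk\tau_\bk\|J^\alpha f_\bk\|$ by $w(\alpha)S'$, where $S'<\infty$ is the series in \eqref{eq:S} with $c+q\eps s$ in place of $c$. By \eqref{eq:w}, $w(\alpha)\le C(s,\eps,\theta)N^{-I}$. Every monomial $J^nz^\gamma$ of $J^\alpha f_\bk$ has $u(n)\ge u(\alpha)$. So for these polynomials, \eqref{eq:u} gives \eqref{eq:diff} with $\delta^{\max\{u(\alpha),1\}}$ in place of $\delta$. Summing over $\bk$ as before completes the proof.
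\end{proof}

If $I_1$ couplings occur exactly once in $J^\alpha$, then $u(\alpha)=s-2I+I_1$. For fixed $K$, the rate above is therefore $N^{-(s+I_1)/2}$ when some coupling occurs at least three times, and $N^{-(s+I_1+1)/2}$ otherwise. These are the rates of \cite{DG}.

\end{document}
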